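\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{question}[theo]{Question}
\theoremstyle{remark}
\newtheorem{re}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\oN}{\overline{N}}
\newcommand{\uB}{\underline{B}}
\newcommand{\tH}{\widehat{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\add}{add}
\title{Splendid equivalences and blocks of $p$-local Mackey algebras.}
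\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $b$ be a block of a finite group $G$ with abelian defect group, and let $b'$ be its Brauer correspondent. Bouc asked whether the corresponding blocks of $p$-local Mackey algebras are derived equivalent. Rognerud proved this in defect one and for principal blocks of $p$-nilpotent groups. We show that every splendid Rickard equivalence, for arbitrary defect groups, induces a derived equivalence between blocks of $p$-local Mackey algebras. Conversely, a positive answer for $b$, viewed as a block of the product of $G$ with a suitable abelian $p$-group, forces $b$ and $b'$ to be splendidly Rickard equivalent. Thus Bouc's question is equivalent to the splendid form of Brou\'e's conjecture.
\end{abstract}
\par\noindent
{\it\footnotesize A.M.S. subject classification: 20C20, 20C05, 18G80, 16G10.}

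\section{Introduction and preliminaries}
\subsection{Introduction}
Fix a $p$-modular system $(K,\cO,k)$ with $k$ algebraically closed, and let $R$ be $\cO$ or $k$. To each block $b$ of a finite group $G$, Th\'evenaz and Webb \cite{tw} attach a block $\mu^1_R(b)$ of the $p$-local Mackey algebra $\mu^1_R(G)$. The following analogue of Brou\'e's conjecture is recorded in \cite{rog}.

\begin{question}[Bouc]\label{q}
Suppose that $b$ has an abelian defect group $D$, and write $b'$ for its Brauer correspondent in $N_G(D)$. Are the $\cO$-algebras $\mu^1_\cO(b)$ and $\mu^1_\cO(b')$ derived equivalent?
\end{question}

Rognerud \cite{rog} gave a positive answer when $|D|=p$. He also obtained a Morita equivalence for principal blocks of $p$-nilpotent groups. More is known for the \emph{cohomological} quotient of the Mackey algebra. There, splendid equivalences induce derived equivalences \cite{rogcoh}, and Linckelmann and Rognerud \cite{lr} proved results in the opposite direction. These proofs use the equivalence between projective cohomological Mackey functors and $p$-permutation modules. Projective $\mu^1_R(G)$-modules have more morphisms, so a lift of a differential need not have square zero.

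Let $b$ and $c$ be blocks of $G$ and $H$. A \emph{splendid Rickard complex} is a bounded complex $Y$ of $p$-permutation $kGb$-$kHc$-bimodules, projective on each side, with homotopy equivalences of complexes of bimodules
\[Y\otimes_{kH}Y^*\simeq kGb,\qquad Y^*\otimes_{kG}Y\simeq kHc.\]
If $Y$ is a bimodule, we speak of a splendid Morita equivalence. Such complexes lift to $\cO$ (\cite{splendid}, Theorem 5.2). The splendid form of Brou\'e's conjecture, due to Rickard, predicts that one exists for $b$ and $b'$ whenever $D$ is abelian. Our first main result makes no assumption on defect groups.

\begin{theo}\label{A}
If $b$ and $c$ are splendidly Rickard equivalent, then $\mu^1_R(b)$ and $\mu^1_R(c)$ are derived equivalent. If $b$ and $c$ are splendidly Morita equivalent, then $\mu^1_R(b)$ and $\mu^1_R(c)$ are Morita equivalent.
\end{theo}

This contains the main theorem of \cite{rog}. Together with known splendid equivalences, it gives the following.

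\begin{coro}
Question \ref{q} has a positive answer in each of these cases:
\begin{itemize}
\item $D$ is cyclic \cite{rouquier} or a Klein four group (see \cite{klein});
\item $G$ is $p$-solvable \cite{hl}, a symmetric group \cite{cr}, $SL_2(p^n)$ or $GL_2(p^n)$ (see \cite{hlz});
\item $b$ is a principal block and $D\cong C_3\times C_3$ \cite{kk}.
\end{itemize}
\end{coro}

Our second main result is a converse. If $A$ is an abelian $p$-group, then $b$ is also a block of $G\times A$, with defect group $D\times A$.

\begin{theo}\label{B}
Let $b$ be a block of $G$ with abelian defect group of order $p^a$. The following are equivalent.
\begin{enumerate}
\item The blocks $b$ and $b'$ are splendidly Rickard equivalent.
\item For every finite abelian $p$-group $A$, Question \ref{q} has a positive answer for the block $b$ of $G\times A$.
\item Question \ref{q} has a positive answer for the block $b$ of $G\times (C_{p^a})^{3a}\times C_{p^{a+2}}$.
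\end{enumerate}
In particular, Question \ref{q} has a positive answer for all blocks if and only if the splendid form of Brou\'e's conjecture is true.
\end{theo}

The equivalence in (3) is arbitrary: it is not assumed to respect vertices or cohomological functors. We do not prove Brou\'e's conjecture, so Question \ref{q} remains open in general. Theorem \ref{B} shows that the two problems are the same.

Section 2 collects basic facts. Section 3 proves Theorem \ref{A} by successive approximation, in the spirit of Rickard's lifting from $k$ to $\cO$. A related lifting problem, to spectra, was solved in cyclic defect by Feng, Treumann and Yuan \cite{fty}. In Section 4 we recover a filtration by vertices from the growth of the powers of the Nakayama functor; for an earlier use of this functor to restrict derived equivalences, see \cite{fhk}. Section 5 gives a criterion for a two-sided tilting complex to be splendid, and Section 6 proves Theorem \ref{B}. The last two sections rely on Miller's classification of endotrivial complexes and, as does \cite{lr}, on Weiss's theorem on permutation lattices.

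\paragraph{Notation:} The maximal ideal of $\cO$ is $\fp$, and $kX=k\otimes_\cO X$. Blocks over $\cO$ and over $k$ are identified. Modules are finitely generated and equivalences are linear. We put $\oN_G(Q)=N_G(Q)/Q$, and $V[Q]$ is the Brauer quotient of a $kG$-module $V$. Complexes are cohomologically graded, with shift $\Sigma$, and $\Hom_G(X,Y)$ is the total complex of $G$-homomorphisms. A complex is \emph{minimal} if its differentials lie in the radical. Two objects are \emph{orthogonal} if there are no nonzero morphisms, in either direction, between their shifts.

\section{Basic results on projective Mackey functors.}
We describe Mackey functors by spans (see \cite{bgreen,tw}). Consider the finite $G$-sets whose stabilizers are $p$-groups. The morphisms from $V$ to $V'$ form the Burnside module $RB(V'\times V)$ of $G$-sets over $V'\times V$, and they are composed by pullback. Let $\cP_R(G)$ be the idempotent completion of this category; we omit $R$ when $R=\cO$. It is equivalent to the category of projective $\mu^1_R(G)$-modules, and $p$-local Mackey functors are contravariant linear functors on it. Reversing spans is a duality, and induction is left and right adjoint to restriction.

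For a $p$-subgroup $Q$ and a Mackey functor $M$, let $\beta_QM$ be the quotient of $M(G/Q)$ by the transfers from proper subgroups. This is a right exact functor to $R\oN_G(Q)$-modules, and $\beta_QM\ne0$ if $Q$ is minimal with $M(G/Q)\neq0$. For a $G$-set $V$ we have $\beta_QV=RV^Q$. A span $W$ is sent to the matrix of its \emph{marks} $|W_{v',v}^Q|$, where $W_{v',v}$ is the fibre over a $Q$-fixed point $(v',v)$. Put $\lambda=k\beta_1$. Then $k\beta_QV=(\lambda V)[Q]$.

Let $I_n$ be the ideal of morphisms $f$ of $\cP(G)$ such that $\beta_Q(f)\equiv0 \pmod{\fp^n}$ for all $Q$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item We have $I_nI_m\subseteq I_{n+m}$, and the $I_n$ define the $\fp$-adic topology on each module of morphisms.
\item The functor $\lambda$ from $\cP(G)$ to $p$-permutation $kG$-modules is full and essentially surjective. Its kernel is $I_1$, which lies in the radical.
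\item Let $Q$ be a $p$-group. A linear functor $h$ from $\cP_R(Q)$ to $R$-modules which kills $Q/U$ for all $U<Q$ is isomorphic to $h(Q/Q)\otimes_R\beta_Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Burnside's theorem, the marks embed $\cO B(V'\times V)$ in a free module of finite rank. This gives (1). The orbits of $V'\times V$ give a basis of $\Hom_{kG}(kV,kV')$, so $\lambda$ is full. Its kernel is $I_1$ because $|W_{v',v}^Q|\equiv|W_{v',v}|\pmod p$. By (1) this ideal is topologically nilpotent, so idempotents lift, and (2) follows. For (3), note that $\beta_Q$ identifies the quotient of $\cP_R(Q)$ by the objects $Q/U$ with the category of free $R$-modules.
\end{proof}

Thus $\lambda$ reflects isomorphisms and preserves minimal complexes. The vertex of an indecomposable $V$, that is, a minimal $Q$ such that $V$ is a summand of $G/Q$, is the vertex of $\lambda V$. The projective $\mu^1_R(b)$-modules form the subcategory $\cP_R(b)$ of those $V$ with $\lambda V$ in $b$ (\cite{rog}, Section 3). We write $bV$ for the component of $V$ in this subcategory, and we put $\cK(G)=K^b(\cP(G))$ and $\cK(b)=K^b(\cP(b))$.

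A bounded complex of $p$-permutation modules will be called \emph{split} if it is homotopy equivalent to a module in degree $0$. The next fact goes back to Bouc \cite{bres}.

\begin{lemma}\label{split}
A bounded complex $N$ of $p$-permutation $kG$-modules is split if and only if each $N[Q]$ has cohomology only in degree $0$.
\end{lemma}
\begin{proof}
Suppose that the condition holds and that the last term of $N$ has positive degree. Lift the last differential to $\cP_k(G)$. Its cokernel is killed by all $\beta_Q$, hence is zero. So this differential is split surjective, and we can shorten $N$. Negative degrees are treated by duality. The converse is clear.
\end{proof}

\section{From splendid equivalences to $p$-local Mackey algebras.}
Let $\mathcal B(G,H)$ be the idempotent completion of the $\cO$-linear category of spans of finite $(G,H)$-bisets that are free on each side. The bisets whose stabilizers are $p$-groups give a full subcategory $\cP(G,H)$. It consists of the $V\in\cP(G\times H)$ with $\lambda V$ projective on each side. The functor $\lambda$ is defined and full on all of $\mathcal B(G,H)$, by the same argument as above.

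Quotients by free actions preserve pullbacks. Hence $\times_H$ extends to associative bilinear functors
\[\mathcal B(G,H)\times\mathcal B(H,L)\to\mathcal B(G,L),\qquad \mathcal B(G,H)\times\cP_R(H)\to\cP_R(G).\]
They preserve the condition on stabilizers, and $\lambda$ turns them into $\otimes_{kH}$.

\begin{lemma}\label{theta}
For $n\geqslant1$ there is an additive functor $\Theta_n$ on $p$-permutation $kG$-modules such that
\[(I_n/I_{n+1})(V,V')\cong\Theta_n\big(\Hom_{H}(\lambda V,\lambda V')\big)\]
naturally in $V,V'\in\cP(G,H)$. Here $G$ acts by conjugation on the right-hand side.
\end{lemma}
\begin{proof}
For a $G$-set $\Omega$ in $\cP(G)$, let $\Phi_n(\Omega)$ consist of the elements of $\cO B(\Omega)$ with all marks in $\fp^n$. This defines a functor on $\cP(G)$, and $I_1\Phi_n\subseteq\Phi_{n+1}$. By Lemma \ref{basic}, $\Phi_n/\Phi_{n+1}\cong\Theta_n\circ\lambda$ for an additive functor $\Theta_n$.

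It suffices to treat bisets $V,V'$. Put $\Omega=(V'\times V)/H$, so that $k\Omega\cong\Hom_H(kV,kV')$. Since $H$ acts freely, $W\mapsto W/H$ is an equivalence from $(G\times H)$-sets over $V'\times V$ to $G$-sets over $\Omega$. It preserves fibres, and it commutes with composition by spans in $V$ and in $V'$. The stabilizer of a point $(v',v)$ projects isomorphically onto the stabilizer of its image in $\Omega$. So $W$ and $W/H$ have the same marks, and $I_n(V,V')\cong\Phi_n(\Omega)$ naturally.
\end{proof}

\begin{prop}\label{lift}
Every splendid Rickard complex $Y$ is isomorphic to $\lambda X$ for a bounded complex $X$ in $\cP(G,H)$.
\end{prop}
\begin{proof}
Lift the terms of $Y$ to a graded object $X$, and lift the differential to an endomorphism $\partial_1$ of degree one. Then $\partial_1^2\in I_1$. Suppose that we have a lift $\partial_n$ with $\partial_n^2\in I_n$. The graded commutator with $\partial_n$ makes $(I_n/I_{n+1})(X,X)$ a complex, isomorphic to $\Theta_n(\End_H(Y))$ by Lemma \ref{theta}. Since $\End_H(Y)\simeq kGb$, this complex has no cohomology in degree $2$.

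The class of $\partial_n^2$ is a $2$-cocycle. Hence $\partial_n^2\equiv\partial_nh+h\partial_n\pmod{I_{n+1}}$ for some $h\in I_n$ of degree one. Put $\partial_{n+1}=\partial_n-h$. As $h^2\in I_{2n}$, we get $\partial_{n+1}^2\in I_{n+1}$. The sequence $(\partial_n)$ converges to the required differential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $X$ lift $Y$. Taking opposite bisets and reversing spans gives a complex $X^\vee$ in $\cP(H,G)$ which lifts $Y^*$. We have $\lambda(X\times_HX^\vee)\simeq kGb$. Since $\lambda$ preserves minimal complexes, $X\times_HX^\vee$ is homotopy equivalent to an object $E$ in degree $0$ with $\lambda E\cong kGb$.

Lift the inclusion $kGb\to kG$ to a morphism from $E$ to the identity biset $G$. It induces natural maps $E\times_GV\to V$. For $V\in\cP_R(b)$ these become isomorphisms under $\lambda$, so they are isomorphisms. The same argument applies to $X^\vee\times_GX$. Hence $X\times_H-$ and $X^\vee\times_G-$ are inverse equivalences between $K^b(\cP_R(c))$ and $K^b(\cP_R(b))$. By \cite{morita}, the algebras are derived equivalent. If $Y$ is a bimodule, these functors restrict to equivalences between $\cP_R(c)$ and $\cP_R(b)$.
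\end{proof}

\begin{re}
The word ``splendid'' cannot be removed from the Morita statement, as the example of $SL_2(3)$ in \cite{rog} shows.
\end{re}

\section{Derived equivalences and the Brauer construction.}
In this section $b$ and $c$ are blocks of $G$ and $H$ with abelian defect groups, and $\mu^1_\cO(b)$ and $\mu^1_\cO(c)$ are derived equivalent. By \cite{derfun}, we may choose an equivalence $F:\cK(c)\to\cK(b)$ given by a bounded complex of bimodules which are projective on each side. Its reduction modulo $\fp$ commutes with the derived Nakayama functors (\cite{derfun}, Section 5).

\subsection{An invariant filtration.}
For an abelian $p$-group $Q$, let $\uB(Q)$ be the subspace of the Burnside algebra of $Q$ over $k$ on which all restrictions to proper subgroups vanish. Put $d(Q)=\dim_k\uB(Q)$.

\begin{lemma}\label{d}
\begin{enumerate}
\item $d(1)=1$, and $d(C_{p^n})=n$ for $n\geqslant1$.
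\item If $1\ne M<Q$, then $d(M)<d(Q)$.
\item If $Q$ is not cyclic and has order $p^n\geqslant p^3$, then $d(Q)>n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The restriction of $[Q/U]$ to a maximal subgroup $M$ is $0$ if $U\leqslant M$, and $[M/M\cap U]$ otherwise. This gives (1). For $Q\neq1$ put
\[x_Q=\sum_{Q/U\cong C_p}[Q/U]-\sum_{Q/U\cong C_p\times C_p}[Q/U].\]
After restriction to $M$, each surviving term of the first sum occurs $p$ times, and each one of the second occurs $p^2$ times. So $x_Q\in\uB(Q)$.

For (2) we may assume $M$ maximal. By the Mackey formula, induction embeds $\uB(M)$ in $\uB(Q)$. Restriction to $1$ shows that elements of $\uB(M)$ do not involve $[M/M]$. So $x_Q$ is not in the image.

By (2), it suffices to prove (3) for $n=3$. Choose distinct maximal subgroups $M\cong C_p\times C_p$ and $M'$. They do not contain the same subgroups of order $p$. Hence $[Q/1]$, $\Ind x_M$, $\Ind x_{M'}$ and $x_Q$ are linearly independent.
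\end{proof}

A \emph{family} is a set $\cF$ of $p$-subgroups closed under conjugation and under taking subgroups. Let $\cK_\cF$ be the thick subcategory generated by the indecomposable projectives with vertex in $\cF$. A minimal complex lies in $\cK_\cF$ exactly when all its terms do. For $m\geqslant2$, the abelian $p$-subgroups with $d(Q)<m$ form a family $\cF_m$, and we write $\cK_{<m}$ for $\cK_{\cF_m}$. Note that $\cF_2$ consists of the subgroups of order at most $p$. If $V$ is indecomposable with abelian vertex $Q$, put $d(V)=d(Q)$.

\begin{prop}\label{filt}
We have $F(\cK_{<m}(c))=\cK_{<m}(b)$ for all $m\geqslant2$.
\end{prop}
\begin{proof}
Let $\nu$ be the derived Nakayama functor on $K^-(\cP_k(G))$. It replaces each term $V$ by the injective functor $\Hom(V,-)^*$ and then takes a projective resolution. Let $r^i(Y)$ be the number of indecomposable summands in degree $i$ of a minimal complex equivalent to $Y$. For $X\in\cK(b)$ put
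\[\rho(X)=\sup_i\ \limsup_{n\to\infty}\ r^i(\nu^nkX)^{1/n}.\]
Over $k$, the number $r^i(FY)$ is at most a constant times $\sum_{|j-i|\leqslant s}r^j(Y)$ for a fixed $s$, and the same holds for $F^{-1}$. Therefore $\rho(FX)=\rho(X)$. We show that $X\in\cK_{<m}$ if and only if $\rho(X)<m$.

Let $Q$ be an abelian $p$-subgroup. By adjunction, $\nu$ commutes with restriction and induction. So the functor $H^j\beta_Q\nu$ on $\cP_k(Q)$ kills $Q/U$ for $U<Q$. By Lemma \ref{basic} it is $\omega^j\otimes\beta_Q$ for a finite-dimensional space $\omega^j$. We have $\omega^j=0$ for $j>0$, and $\omega^0=\uB(Q)^*$ by right exactness. For $Y\in K^-(\cP_k(G))$ we obtain a spectral sequence
\[H^i(\beta_QY)\otimes\omega^j\ \Longrightarrow\ H^{i+j}(\beta_Q\nu Y).\]
Thus the Poincar\'e series of $\beta_Q\nu^nkX$ is bounded coefficientwise by that of $\beta_QkX$ times $(\sum_j\dim\omega^j\,t^j)^n$, with equality in the top degree. For fixed $i$, the dimension of $H^i(\beta_Q\nu^nkX)$ is therefore at most $d(Q)^n$ times a polynomial in $n$. If $\beta_QkX$ is not acyclic, this dimension is at least $d(Q)^n$ in its top degree.

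Next let $Y$ be minimal, and let $V$ be indecomposable with vertex $Q$ and simple top $S$. If $V$ occurs $t$ times in $Y^i$, then the cokernel of $Y^{i-1}\to Y^i$ maps onto $S^t$. Since $\beta_QS\neq0$,
\begin{equation}\label{mult}
t\leqslant\dim H^i(\beta_QY)+\dim\beta_QY^{i+1}.
\end{equation}
The complexes $\nu^nkX$ are uniformly bounded above. By descending induction on $i$, \eqref{mult} bounds $r^i(\nu^nkX)$ by $\sum_Q\sum_{j\geqslant i}\dim H^j(\beta_Q\nu^nkX)$ times a constant independent of $n$. Conversely, $\dim H^i(\beta_QY)$ is at most a constant times $r^i(Y)$. Only abelian $Q$ contribute in the block $b$, so for $X\neq0$
\[\rho(X)=\max\{d(Q)\ ;\ \beta_QkX\text{ is not acyclic}\}.\]
This is less than $m$ if $X\in\cK_{<m}$. Otherwise take $X$ minimal, and choose a vertex $Q$ occurring in $X$ with $d(Q)$ maximal, so that $d(Q)\geqslant m$. Let $i$ be the largest degree in which it occurs. By Lemma \ref{d}, $\beta_QX^{i+1}=0$. Then \eqref{mult} gives $H^i(\beta_QkX)\ne0$, and $\rho(X)\geqslant m$.
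\end{proof}

\subsection{The quotient categories.}
Write $\Hom_m$ for morphisms in the Verdier quotient $\cK(G)/\cK_{<m}$. By Proposition \ref{filt}, $F$ induces equivalences between the block components of these quotients. Part (1) of the next lemma is an instance of silting reduction \cite{iy}.

\begin{lemma}\label{quot}
Let $m\geqslant2$, let $V,V'\in\cP(G)$, and let $Q$ be abelian with $d(Q)=m$.
\begin{enumerate}
\item $\Hom_m(V,\Sigma^iV')=0$ for $i>0$. Moreover $\Hom_m(V,V')$ is $\Hom(V,V')$ modulo the maps factoring through projectives with vertices in $\cF_m$.
\item If $V\in\add(G/Q)$, then $\Hom_m(V,V')\cong\Hom_{\oN_G(Q)}(\beta_QV,\beta_QV')$. If also $\beta_QV'=0$, then $V$ and $V'$ are orthogonal in the quotient.
\item Assume $N_G(Q)=C_G(Q)$. Let $X,Y\in\cK(G)$, one of them in the thick subcategory generated by $G/Q$ and $\cK_{<m}$. If $\Hom_m(X,\Sigma^iY)=0$ for all $i>0$, then $\Hom_{\oN_G(Q)}(\beta_QX,\beta_QY)$ has no cohomology in positive degrees, and $\beta_Q$ identifies its $H^0$ with $\Hom_m(X,Y)$.
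\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Omega=\bigsqcup_{U\in\cF_m}G/U$, and consider the Amitsur complex of Dress \cite{dress},
\[\Xi=(\cdots\to\Omega^3\to\Omega^2\to\Omega\to G/G),\]
with last term in degree $0$. For $U\in\cF_m$ the complex $\Xi\times G/U$ is contractible, so $\Xi\times-$ kills $\cK_{<m}$. The inclusions $Y\to\Xi^{\geqslant-r}\times Y$ have cones in $\cK_{<m}$. Every map or homotopy from a bounded complex to $\Xi\times Y$ lands in one of these subcomplexes. The calculus of fractions now gives
\[\Hom_m(X,\Sigma^iY)=H^i\Hom(X,\Xi\times Y).\]
This proves (1).

By adjunction, $\Hom(G/Q,\Xi\times V')$ is the complex of morphisms $Q/Q\to\Xi\times V'$ over $Q$. As a functor of $V'\in\cP(Q)$, its cohomology satisfies Lemma \ref{basic}(3). Hence
\[\Hom_m(G/Q,\Sigma^jV')\cong M^j\otimes_\cO\beta_QV',\]
where $M^0=\cO$ and $M^j=0$ for $j>0$. With duality, this proves (2).

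An element $g\in C_G(Q)$ acts on the left-hand side through the $Q$-automorphism $g\times g$ of $\Xi\times V'$. Any $Q$-map $\Omega\to\Omega$ induces a map of $\Xi$ homotopic to the identity, so $g$ acts as $1\otimes g$. The endomorphism algebra of $G/Q$ in the quotient is $\cO\oN_G(Q)$. Under the hypothesis of (3) we therefore have
\[\Hom_m(V,\Sigma^jV')\cong M^j\otimes\Hom_{\oN_G(Q)}(\beta_QV,\beta_QV'),\]
naturally in both $V\in\add(G/Q\sqcup\Omega)$ and $V'$. By duality we may assume that $X$ has its terms in $\add(G/Q\sqcup\Omega)$. Put $N=\Hom_{\oN_G(Q)}(\beta_QX,\beta_QY)$. The double complex $\Hom(X,\Xi\times Y)$ gives a spectral sequence
\[H^i(M^j\otimes N)\ \Longrightarrow\ \Hom_m(X,\Sigma^{i+j}Y).\]
The complex $N$ is bounded and $\cO$-free. If $H^i(N)=0$ for all $i>s$, the same holds for each $M^j\otimes N$, and so $H^s(N)\cong\Hom_m(X,\Sigma^sY)$. Descending induction on $s$ proves (3).
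\end{proof}

By (1), an indecomposable $V$ with $d(V)\geqslant m$ has a local endomorphism ring in the quotient. We shall use the following consequence: if such an object lies in the thick subcategory generated by finitely many pairwise orthogonal thick subcategories, then it lies in one of them.

\begin{prop}\label{local}
Let $Q\leqslant G$ be an abelian $p$-subgroup with $|Q|\geqslant p^2$ and $N_G(Q)=C_G(Q)$. Let $\Lambda=\beta_Q(b\,G/Q)$, a sum of blocks of $\cO\oN_G(Q)$.
\begin{enumerate}
\item For $V\in\cP(c)$, the complex $k\beta_QFV$ has no self-extensions of negative degree in $D^b(k\oN_G(Q))$.
\item Suppose that $\Lambda$ is a single block. Then there are an abelian $p$-subgroup $Q'\leqslant H$ with $d(Q')=d(Q)$, a block $c_1$ of $\oN_H(Q')$, and a tilting complex $T$ for $\Lambda$ with $\End(T)^{op}\cong\cO\oN_H(Q')c_1$, such that
\[\mathbf R\!\Hom(T,\beta_QFV)\cong c_1\beta_{Q'}V\qquad\text{for all }V\in\cP(c).\]
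\end{enumerate}
\end{prop}
\begin{proof}
Put $m=d(Q)$. By Lemma \ref{quot}(2), $\Lambda$ is a sum of blocks and $\beta_Q$ sends $\cP(b)$ to $\Lambda$-modules. The category $\cK_{<m+1}/\cK_{<m}$ is generated by the $G/U$ with $d(U)=m$. For non-conjugate $U$ these are orthogonal, by Lemmas \ref{d} and \ref{quot}. So if $V\in\cP(c)$ is indecomposable with $d(V)=m$, then in the quotient $FV$ lies in the thick subcategory generated by a single $G/U$. Let $V_Q$ be a direct sum, with positive multiplicities, of those $V$ for which $U$ is conjugate to $Q$. The functor $\beta_QF$ kills the others, and it kills $\cK_{<m}$. Hence $T=\beta_QFV_Q$ is perfect and generates the perfect complexes over $\Lambda$.

Let $V\in\cP(c)$. By Lemma \ref{quot}, neither $\Hom_\Lambda(T,\beta_QFV)$ nor $\Hom_\Lambda(\beta_QFV,T)$ has cohomology in positive degrees. As $\Lambda$ is symmetric, these complexes are $\cO$-dual. So the first is homotopy equivalent to a free $\cO$-module in degree $0$, and this module is $\Hom_m(V_Q,V)$. Taking $V=V_Q$ shows that $T$ is tilting. Moreover, the derived equivalence defined by $kT$ sends $k\beta_QFV$ to a module. This proves (1).

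By Lemma \ref{quot}(2), the indecomposables with vertex $Q'$, where $d(Q')=m$, correspond in the quotient to the indecomposable projective $\cO\oN_H(Q')$-modules. The object $V_Q$ is orthogonal to those which are not its summands. If $\Lambda$ is a block, then $\End(T)$ is indecomposable. So the summands of $V_Q$ correspond to all the indecomposable projectives of one block $c_1$, for one $Q'$. Choose the multiplicities so that $\beta_{Q'}V_Q=\cO\oN_H(Q')c_1$. Then $\Hom_m(V_Q,V)=c_1\beta_{Q'}V$.
\end{proof}

\begin{prop}\label{closed}
Let $\cF\supseteq\cF_2$ be a family of $p$-subgroups of $H$, and put $\cT=F(\cK_\cF(c))$. If a minimal complex lies in $\cT$, then so do its terms.
\end{prop}
\begin{proof}
For $m\geqslant2$, let $\cT_m$ be the thick subcategory generated by $\cT$ and $\cK_{<m}(b)$. Thus $\cT_2=\cT$. Let $\cN_m$ be generated by $\cK_{<m}(b)$ and the $FV$, where $V$ is indecomposable, $d(V)=m$, and the vertex of $V$ is not in $\cF$. Then $\cN_m\subseteq\cK_{<m+1}$. The subcategories $\cT_m$ and $\cN_m$ generate $\cT_{m+1}$, and they are orthogonal modulo $\cK_{<m}$ by Lemma \ref{quot}(2).

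Let $V\in\cP(b)$ be indecomposable. If $V\in\cT_{m+1}$ and $d(V)\geqslant m$, then $V$ lies in $\cT_m$ or in $\cN_m$, and the latter requires $d(V)=m$. Descending from $m=d(V)$, we find that $V\in\cT$ or $V\in\cN_{d(V)}$.

Let $X\in\cT$ be minimal, and suppose that an indecomposable summand $V$ of some $X^i$ is not in $\cT$. Choose $m=d(V)$ maximal, and then $i$ maximal. Then $V\in\cN_m$, and the terms of degree greater than $i$ lie in $\cT_m$. So the quotient complex $X^{\leqslant i}$ lies in $\cT_m$, and $\Hom_m(V,\Sigma^iX^{\leqslant i})=0$. By Lemma \ref{quot}(1), this group is the cokernel of $\Hom_m(V,X^{i-1})\to\Hom_m(V,X^i)$. That cokernel is nonzero because the differential is radical, a contradiction.
\end{proof}

\section{A criterion for splendid equivalences.}
\subsection{Rigid complexes.}
Let $G$ be a normal subgroup of $\Gamma$ such that $P=\Gamma/G$ is an abelian $p$-group. We consider bounded complexes $X,X'$ of $p$-permutation $k\Gamma$-modules which are projective over $kG$. Then $\Hom_G(X,X')$ is a complex of permutation $kP$-modules, and its hypercohomology over $P$ computes morphisms in $D^b(k\Gamma)$. Say that $J\leqslant\Gamma$ \emph{lies over} $U\leqslant P$ if it maps isomorphically onto $U$. The Brauer construction gives an isomorphism, compatible with composition,
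\begin{equation}\label{br}
\Hom_G(X,X')[U]\cong\bigoplus_J\Hom_{C_G(J)}(X[J],X'[J]),
\end{equation}
where $J$ runs over the $G$-classes of subgroups over $U$. Indeed, for $G$-free $\Gamma$-sets $V,V'$, the set of $U$-fixed points of $(V'\times V)/G$ is the disjoint union of the $(V'^J\times V^J)/C_G(J)$.

Call $X$ \emph{rigid} if the complex of $kP$-modules $\End_G(X)$ is split. By Lemma \ref{split}, this means that each $X[J]$ has no self-extensions of nonzero degree over $kC_G(J)$.

Let $Z$ have order $p$. For a permutation $kZ$-module $V$, cup product identifies $\tH^j(Z,V)$ with $V[Z]\otimes\tH^j(Z,k)$. For a bounded complex $N$ of such modules, the spectral sequence of Tate hypercohomology therefore reads
\begin{equation}\label{tate}
H^i(N[Z])\otimes\tH^j(Z,k)\ \Longrightarrow\ \tH^{i+j}(Z,N).
\end{equation}
It is natural and multiplicative, and each $\tH^j(Z,k)$ has dimension one.

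\begin{lemma}\label{orderp}
Suppose that $P=Z$ has order $p$. Let $X,X'$ be rigid, and put $N=\Hom_G(X,X')$.
\begin{enumerate}
\item If $\tH^0(Z,N)=0$, then $N[Z]$ is acyclic.
\item If $X\cong X'$ in $D^b(k\Gamma)$ and $J$ lies over $Z$, then in $K^b(kC_G(J))$ each indecomposable summand of $X[J]$ is a shift of a summand of $X'[J]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The groups $\tH^0(Z,\Hom_G(-,-))$ are the morphisms of a category $\cS$. Complexes isomorphic in $D^b(k\Gamma)$ are isomorphic in $\cS$. Put
\[X^\flat=\bigoplus_J\Ind_{C_G(J)\times J}^\Gamma X[J],\]
with $J$ running over the classes of subgroups over $Z$. Then $X^\flat[J]\cong X[J]$. By \eqref{br}, the complex $\End_G(X\oplus X^\flat)[Z]$ has cohomology only in degree $0$. So \eqref{tate} identifies $\End_\cS(X\oplus X^\flat)$ with $\prod_J\End_{K^b}(X[J]\oplus X[J])$. The two projections are conjugate in this algebra, whence $X\cong X^\flat$ in $\cS$. Likewise $X'\cong X'^\flat$.

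Induction gives a map of complexes of $kZ$-modules
\[\bigoplus_J\Hom_{C_G(J)}(X[J],X'[J])\to\Hom_G(X^\flat,X'^\flat),\]
where $Z$ acts trivially on the source. It respects composition. It is an isomorphism on Brauer quotients, hence on Tate cohomology. Thus, compatibly with products,
\[\Hom_\cS(X^\flat,X'^\flat)\cong\bigoplus_{J,j}\Hom_{K^b}(X[J],\Sigma^jX'[J])\otimes\tH^{-j}(Z,k).\]
This proves (1). In case (2), it expresses the identity of $X[J]$ as a sum of maps factoring through shifts of $X'[J]$. We conclude by the Krull--Schmidt theorem.
\end{proof}

A bounded complex $C$ of permutation $kP$-modules is \emph{endotrivial} if $\End_k(C)\simeq k$. Each $C[U]$ then has one-dimensional cohomology, in some degree $h_C(U)$. Miller \cite{miller} proved that the functions $h_C$ are exactly the Borel--Smith functions. These form the lattice $\mathcal E(P)$ spanned by the functions $U\mapsto\dim W^U$, for real representations $W$ of $P$ (\cite{td}, III.5). As $P$ is abelian, the irreducible $W$ give a basis indexed by their kernels. This basis is permuted by $\mathrm{Aut}(P)$. Hence
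\begin{equation}\label{h1}
H^1(E,\mathcal E(P))=0\quad\text{for every finite group $E$ acting on $P$.}
\end{equation}

\begin{lemma}\label{unique}
Let $X,X'$ be rigid and isomorphic in $D^b(k\Gamma)$, and put $S=H^0\End_G(X)$. Assume that $S[U]$ is a nonzero indecomposable algebra for all $U\leqslant P$. Then there is a unique function $\delta=\delta(X,X')$ on the subgroups of $P$ such that
\[X[J]\simeq\Sigma^{\delta(U)}X'[J]\quad\text{over $kC_G(J)$, whenever $J$ lies over $U$.}\]
Moreover $\delta\in\mathcal E(P)$.
\end{lemma}
\begin{proof}
By \eqref{br} and the hypothesis on $S$, exactly one class of $J$ over each $U$ has $X[J]\not\simeq0$. The same holds for $X'$. This gives uniqueness. We prove the existence of $\delta(U)$ by induction on $|U|$, for all $\Gamma$ at once. The case $U=1$ is clear.

Choose $Z\leqslant U$ of order $p$, and $J_1$ over $Z$ with $X_1=X[J_1]\not\simeq0$. Put $X_1'=X'[J_1]$, $G_1=C_G(J_1)$ and $\Gamma_1=\oN_\Gamma(J_1)$. The Frattini argument gives $\Gamma_1/G_1=P/Z$. By Lemma \ref{orderp}, $X_1$ and $X_1'$ have the same indecomposable summands over $G_1$, up to shifts. Both are rigid for $\Gamma_1$, by \eqref{br}. Rigidity forces two summands joined by a nonzero morphism to be shifted by the same amount. Since $H^0\End_{G_1}(X_1)=S[Z]$ is indecomposable, we get $\Sigma^sX_1'\in\add(X_1)$ over $G_1$ for some $s$.

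Put $N=\Hom_G(X,X')$. Then $N[Z]$ has cohomology only in degree $s$, while $N$ has cohomology $S$ in degree $0$. By \eqref{tate},
\[H^s\Hom_{G_1}(X_1,X_1')=H^s(N[Z])\cong\tH^0(Z,N)\cong S[Z].\]
By naturality, these isomorphisms commute with $P$. They also commute with precomposition by the $Z$-fixed $0$-cycles of $\End_G(X)$, and these map onto $S[Z]$. So the left-hand side is a free $S[Z]$-module on one $P/Z$-invariant generator. This generator is an isomorphism $X_1\to\Sigma^sX_1'$ in $K^b(kG_1)$. It is invariant, and the Hom complex has cohomology in one degree only, so it lifts to an isomorphism in $D^b(k\Gamma_1)$.

Now apply the induction hypothesis to $X_1$, $\Sigma^sX_1'$ and $U/Z$. It provides a subgroup $J\geqslant J_1$ over $U$ for which $X[J]$ and $X'[J]$ are nonzero and agree up to shift. At all other classes over $U$, both complexes vanish. This defines $\delta(U)$.

Each $N[U]$ has cohomology only in degree $\delta(U)$, so $\End_k(N)$ is split by Lemma \ref{split}. Hence $\End_{K^b(kP)}(N)\cong\End_{kP}(H^0N)$. The permutation module $H^0N\cong S$ has a summand $k$, because $S[P]\ne0$. The corresponding summand $C$ of $N$ is endotrivial, and $h_C=\delta$.
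\end{proof}

\subsection{Blocks with normal abelian defect group.}
Call $L$ a \emph{model group} if it has a normal abelian Sylow $p$-subgroup $P$ and $O_{p'}(L)$ is central. Its blocks $c$ are the primitive idempotents of $\cO O_{p'}(L)$. The centralizers $C_L(U)$ for $U\leqslant P$ are model groups with the same $O_{p'}$, and so are the quotients of $L$ by central $p$-subgroups. In particular, $(kLc)[U]=kC_L(U)c$ is a block. By Puig's description of source algebras (\cite{lin}, Section 6.14), every block with a normal abelian defect group $P$ is splendidly Morita equivalent to a block of a model group with Sylow subgroup $P$.

\begin{prop}\label{crit}
Let $c$ be a block of a model group $L$ with Sylow subgroup $P$, and let $M$ be a two-sided tilting complex of $kGb$-$kLc$-bimodules. Suppose that, for some $r\geqslant1$, the complex $M^{\oplus r}$ is isomorphic in $D^b(k[G\times P])$ to a rigid complex $X$ with terms projective over $kP$. Then $M$ is isomorphic in the derived category to a splendid Rickard complex.
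\end{prop}
\begin{proof}
The algebra $S=H^0\End_G(X)$ is the opposite of a matrix algebra over $kLc$, so Lemma \ref{unique} applies. Write $L=P\rtimes E$. Since $M$ is defined over $G\times L$, the conjugate ${}^eX$ is isomorphic to $X$ in the derived category for each $e\in E$. The function $\delta$ is additive and equivariant, so $e\mapsto\delta(X,{}^eX)$ is a $1$-cocycle with values in $\mathcal E(P)$. By \eqref{h1} it equals $h_C-{}^eh_C$ for an endotrivial $C$, and we may take $h_C(1)=0$. Replacing $X$ by $X\otimes_kC$ preserves the hypotheses and gives $\delta(X,{}^eX)=0$ for all $e$.

Regard $N=\End_G(X)$ as a complex of $k[P\times P]$-modules. We claim that for every $U\leqslant P\times P$, the cohomology of $N[U]$ is the $k[P\times P]$-module $S[U]$ in degree $0$. This holds for $U=1$. Assume it for a subgroup $U_0$ of index $p$ in $U$, so that $\tH^0(U/U_0,N[U_0])\cong S[U]$. There are two cases.
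\begin{itemize}
\item If $S[U]\ne0$, then $U$ lies in the graph of an element of $E$. By our normalization, $N[U]$ has cohomology only in degree $0$. The claim follows from \eqref{tate}.
\item If $S[U]=0$, pull $X$ back along the two projections $U\to P$ to get rigid complexes $X_1,X_2$ for $G\times U$. By \eqref{br}, $N[U_0]$ is the sum of the complexes $\Hom_{C_G(J)}(X_1[J],X_2[J])$, with $J$ over $U_0$. Each $X_i[J]$ is rigid for $(C_G(J)\times U)/J$. By Lemma \ref{orderp}(1), $N[U]$ is acyclic.
\end{itemize}
So $N$ is split over $P\times P$, by Lemma \ref{split}.

Put $\widetilde X=X\otimes_{kP}kL$. Then $\End_G(\widetilde X)\cong\Ind_{P\times P}^{L\times L}N$ is split. Hence $\widetilde X$ has the same endomorphisms in the homotopy category and in the derived category of $k[G\times L]$. In the latter, $M$ is a summand of $\widetilde X$, since $p\nmid|L:P|$. Let $Y=bYc$ be the corresponding summand in the homotopy category. Then $Y^*\otimes_{kG}Y$ is split, hence homotopy equivalent to $kLc$.

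The unit $kGb\to Y\otimes_{kL}Y^*$ and the counit $Y\otimes_{kL}Y^*\to kGb$ are quasi-isomorphisms. So $kGb$ is a summand of $Y\otimes_{kL}Y^*$. By adjunction, in the homotopy categories of bimodules,
\[\End(Y\otimes_{kL}Y^*)\cong\End(Y^*)\cong Z(kLc).\]
This ring is local. Therefore $Y\otimes_{kL}Y^*\simeq kGb$.
\end{proof}

The next lemma uses Weiss's theorem, in the form proved in \cite{msz}, Theorem 1.2. \emph{If a lattice over $\cO$ for a finite $p$-group is free over a normal subgroup $N$, and its $N$-fixed points form a permutation lattice, then it is a permutation lattice.}

\begin{lemma}\label{weiss}
Let $B_1=\cO L_1c_1$ be a block of a model group with Sylow subgroup $P_1$. Suppose given an algebra isomorphism $B_0\otimes\cO A\cong B_1$, where $A$ is an abelian $p$-group. Then $B_0$ is isomorphic to a block of a model group, with Sylow subgroup $P_0$ say. After composing with an inner automorphism and twisting $\cO A$ by a character $A\to\cO^\times$, the isomorphism maps $P_0\times A$ onto $P_1$, and $A$ into $Z(L_1)$.
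\end{lemma}
\begin{proof}
Put $\overline B=\cO[L_1/P_1]c_1$, a product of matrix algebras over $\cO$. We make two observations.

(a) Let $U\leqslant B_1^\times$ be a finite $p$-group mapping to $1$ in $\overline B$. Let $U$ act on $B_1$ on the left and $P_1$ on the right. The $P_1$-action is free, and $U$ acts trivially on its fixed points. By Weiss's theorem there is a $U\times P_1$-stable basis, and $Ux\subseteq xP_1$ for each $x$ in it.

(b) In a block $B$ of a model group with Sylow subgroup $P$, every $P\times P$-stable basis contains a unit. Indeed, the Brauer map $B^P\to kP$ is onto, with kernel in the radical, so $B^P$ is local. The basis elements lying in $B^P$ span $kP$ under this map, so one of them is invertible.

Let $z\in Z(B_1)$ be a unit of $p$-power order. Put $q=p$ if $p$ is odd, and $q=4$ if $p=2$. An element of $C_{L_1}(P_1)$ maps to a scalar in $\overline B$. The class sum of any other element $g$ maps into $|[P_1,g]|\,\overline B$, and $q$ divides $|[P_1,g]|$ by coprime action. So the components of $z$ in $\overline B$ are $p$-power roots of unity which are congruent modulo $q$. They are therefore equal. After scaling, assume that they are $1$. By (a) for $U=\langle z\rangle P_1$ and by (b), we have $zx\in xP_1$ for a unit $x$. Thus $z\in P_1\cap Z(L_1)$.

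After twisting by a character, we may therefore assume $A\leqslant P_1\cap Z(L_1)$. Then $B_0\cong B_1\otimes_{\cO A}\cO$ is a block of the model group $L_1/A$. Its Sylow subgroup $P_0$, viewed in $B_0\subseteq B_1$, maps to $1$ in $\overline B$. Apply (a) to $U=P_0$. The resulting basis maps onto a $P_0\times P_0$-stable basis of $B_0$. By (b) it contains an element $x$ which is a unit in $B_0$, hence in $B_1$. So $x^{-1}(P_0\times A)x\subseteq P_1$, and the two groups have the same order.
\end{proof}

\section{From $p$-local Mackey algebras to splendid equivalences.}
\begin{proof}[Proof of Theorem \ref{B}]
If $Y$ is a splendid Rickard complex, so is $Y\otimes_kkA$. Hence (1) implies (2), by Theorem \ref{A}. Clearly (2) implies (3).

Assume (3). We may suppose $a\geqslant1$. Put $A=(C_{p^a})^{3a}$, $C=C_{p^{a+2}}$ and $\widetilde G=G\times A\times C$. By Theorem \ref{A}, we may replace $b'$ in (3) by a block $c$ of a model group $H$ with Sylow subgroup $D$. Put $\widetilde H=H\times A\times C$. Let $F:\cK(c)\to\cK(b)$ be an equivalence as in Section 4, for the groups $\widetilde H$ and $\widetilde G$.

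\medskip\noindent\emph{1. A tilting complex for $G\times A$.}
Apply Proposition \ref{local}(2) to $Q=C$, for which $\Lambda=\cO Gb\otimes\cO A$. We obtain $Q'$, a block $B_1=\cO L_1c_1$ of $L_1=\oN_{\widetilde H}(Q')$, and a tilting complex $T$. The defect group of $B_1$ is the normal Sylow subgroup $(D\times A\times C)/Q'$. The order of a defect group is a derived invariant, being the largest elementary divisor of the Cartan matrix. So $|Q'|=|C|$. As $d(Q')=d(C)$, Lemma \ref{d} shows that $Q'$ is cyclic.

The exponent of $D\times A$ is less than $|C|$, so $Q'$ projects isomorphically onto $C$. Hence its normalizer is $C_H(Q')\times A\times Q'$. We identify $L_1$ with $C_H(Q')\times A$. This is a model group with Sylow subgroup $P_1=D\times A$, and $[P_1,L_1]\leqslant D$.

\medskip\noindent\emph{2. A two-sided tilting complex for $G$.}
Put $T_0=T\otimes_{\cO A}\cO$. The complexes $\Hom_\Lambda(T,T)$ and $\Hom_\Lambda(T,T_0\otimes\cO A)$ are bounded and free over the local ring $\cO A$. They have the same reduction modulo its maximal ideal, and the first has no cohomology in positive degrees. So both are homotopy equivalent to complexes of free modules vanishing in positive degrees. The identity of the reduction of $T$ therefore lifts to a chain map $T\to T_0\otimes\cO A$, which is an isomorphism by Nakayama's lemma.

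Thus $T_0$ is a tilting complex for $\cO Gb$, and $B_1\cong B_0\otimes\cO A$ with $B_0=\End(T_0)^{op}$. Extend $T_0$ to a two-sided tilting complex \cite{derfun}, and let $M$ be its reduction modulo $\fp$. Proposition \ref{local} gives
\begin{equation}\label{transport}
k\beta_CFV\cong M\otimes^{\mathbf L}_{kB_0}k(c_1\beta_{Q'}V)\quad\text{in }D^b(k[G\times A]),\qquad V\in\cP(c).
\end{equation}
The adjustments in Lemma \ref{weiss} do not affect \eqref{transport}, since characters of $A$ are trivial modulo $\fp$. So we may assume that $B_0$ is a block of a model group with Sylow subgroup $P_0$, and that $P_1=P_0\times A'$. Here $A'\leqslant Z(L_1)$ is the image of the factor $A$ of $G\times A$.

\medskip\noindent\emph{3. A complex of $p$-permutation bimodules.}
We have $|P_0|=p^a$, so $P_0D$ has rank at most $2a$. Since $A'\cong(C_{p^a})^{3a}$, there is an injective homomorphism $\psi:P_0\to A'$ whose image meets $P_0D$ trivially. Put
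\[\Delta=\{x\psi(x)\ ;\ x\in P_0\}\leqslant P_1.\]
It meets trivially both $P_0D$ and $A'$, which are normal in $L_1$. Let $\cF$ be the family generated by $\Delta\times Q'\leqslant\widetilde H$ and $\cF_2$.

All conjugates of $Q'$ lie in $DQ'$, and $\Delta Q'\cap DQ'=Q'$. So for $U\in\cF$, the $L_1$-set $(\widetilde H/U)^{Q'}$ is empty or isomorphic to $L_1/\Delta'$ with $\Delta'\leqslant\Delta$. It is free over $P_0$ and over $A'$. Hence $c_1\beta_{Q'}(c\,\widetilde H/U)$ is projective over $B_0$ and over $\cO A'$. By \eqref{transport}, the functor $k\beta_C$ sends every object of $F(\cK_\cF(c))$ to a complex which is perfect over $kG$ and over $kA$.

Let $V=c\,\widetilde H/(\Delta\times Q')$. Represent $FV$ by a minimal complex, and put $X=k\beta_CFV$. By Proposition \ref{closed}, each term of $X$ is perfect, hence projective, over $kG$ and over $kA$. We have $c_1\beta_{Q'}V=B_1\otimes_{\cO\Delta}\cO$. As a $B_0\otimes\cO\psi(P_0)$-module, this is a sum of $r=|A':\psi(P_0)|$ copies of $B_0$, on which $\psi(x)$ acts as right multiplication by $x^{-1}$. Restrict $X$ to $G\times P_0$ along $\psi:P_0\to A'\cong A$. Then \eqref{transport} gives
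\[X\cong M^{\oplus r}\quad\text{in }D^b(k[G\times P_0]).\]

\noindent\emph{4. The complex $X$ is rigid.}
Let $J\leqslant G\times A$ meet $G$ trivially. Then $Q=J\times C$ embeds in the abelian quotient $A\times C$ of $\widetilde G$, so its normalizer equals its centralizer. By Proposition \ref{local}(1), $X[J]=k\beta_QFV$ has no self-extensions of negative degree over $W=(C_G(J)\times A)/J$.

Suppose that $\End_{C_G(J)}(X[J])$ is not acyclic, and let $H^i$ be its lowest nonzero cohomology. The $p$-group $W/C_G(J)$ has nonzero fixed points on $H^i$. These are the self-extensions of degree $i$ over $W$, so $i\geqslant0$. Since $X[J]$ is a complex of projective $kC_G(J)$-modules, its endomorphism complex is self-dual. Hence it has cohomology only in degree $0$, and $X$ is rigid.

\medskip\noindent\emph{5. Conclusion.}
By Proposition \ref{crit}, $b$ is splendidly Rickard equivalent to the block $B_0$. Lift this equivalence to $\cO$, enlarged if necessary by roots of unity. Boltje and Perepelitsky proved that the Brauer correspondents of splendidly Rickard equivalent blocks are splendidly Morita equivalent (\cite{bp}, Theorems 1.3(d) and 1.6(a)). The block $B_0$ has a normal defect group, so it is its own Brauer correspondent. Thus $B_0$ is splendidly Morita equivalent to $b'$. Composing the two equivalences proves (1).
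\end{proof}

\begin{re}
We do not know whether the auxiliary abelian group can be omitted in Theorem \ref{B}(3). Our proof needs it because the filtration of Proposition \ref{filt} does not separate the vertices of order $1$ and $p$. No invariant filtration can do so in general, since the automorphism of $\mu_R(C_2)$ found in \cite{rog} exchanges them.
\end{re}

\end{document}
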